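\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sal}{Sal}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Factorizations and Dobrinskaya's Theorem]{Factorizations in Artin Monoids and a Short Proof of Dobrinskaya's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

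\begin{abstract}
Let $G$ be an Artin group and $M$ its positive monoid. Dobrinskaya proved that the $K(\pi,1)$-conjecture for $G$ is equivalent to $BM\to BG$ being a homotopy equivalence. We derive this from Quillen's Theorem A and a one-line contraction of a poset of intervals. The argument exhibits the Salvetti complex as a subcomplex and deformation retract of the edgewise subdivision of $BM$. We also reprove, under weaker hypotheses, Ozornova's theorem on Charney--Meier--Whittlesey models for $BM$.
\end{abstract}

\maketitle

\section{Introduction}

Every Coxeter group $W$ acts freely on the complement of a complexified hyperplane arrangement. The $K(\pi,1)$-conjecture asserts that the orbit space is a classifying space for the corresponding Artin group $G$. This space has a finite model, the Salvetti complex, and the conjecture is often stated directly for that complex. It was proved for finite type by Deligne \cite{Deligne72}, for FC-type and in dimension two by Charney and Davis \cite{CD95}, and for affine type by Paolini and Salvetti \cite{PS}. A proof in general has been announced in a recent preprint \cite{OpenAI}.

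The Artin monoid $M$ is much more accessible than the group $G$, thanks to the divisibility theory of Brieskorn and Saito \cite{BS}. The following result ties it to the conjecture.

\begin{MainTheorem}[Dobrinskaya \cite{Dobrinskaya}]
An Artin group $G$ satisfies the $K(\pi,1)$-conjecture exactly when the canonical map $BM\to BG$ is a homotopy equivalence.
\end{MainTheorem}

The substance of the theorem is that $BM$ always has the homotopy type of the Salvetti complex. This is also what is needed to pass from the announced solution of the conjecture to the statement $BM\simeq BG$. We make no use of \cite{OpenAI}.

Dobrinskaya's proof works with configuration spaces of labeled particles. Ozornova \cite{Ozornova} gave a second proof. She builds an acyclic matching on the bar complex, applies discrete Morse theory for infinite complexes, and then compares several homotopy colimits, using the finite type case along the way. Paolini \cite{Paolini17} combined two of her matchings and identified the resulting Morse complex, up to homotopy, with the Salvetti complex.

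Our purpose is to give a shorter proof, in which the Salvetti complex is found inside $BM$ from the start. Let $\cF$ be the category whose objects are the elements of $M$ and whose morphisms $y\to x$ are the factorizations $x=ayb$. As for any monoid, $B\cF$ is a subdivision of $BM$. Let $\cS\subset\cF$ be the full subcategory on the fundamental elements $\Delta_T$. Comparing definitions shows that $B\cS$ is the Salvetti complex. The comma categories of the inclusion $\cS\subset\cF$ are finite posets of divisibility intervals, and their contractibility comes down to the zigzag
\[
[u,v]\ \subset\ [\delta(u),v]\ \supset\ [\delta(u),\delta(v)]\ \subset\ [1,\delta(y)]
\]
on proper subintervals of $[1,y]$. Here $\delta(u)$ is the least common multiple of the generators dividing $u$.

No matchings, normal forms or homotopy colimits occur. We need neither the finite type case of the conjecture nor the injectivity of $M\to G$. About $M$ we quote only cancellation and the description of least common multiples of generators. The other quoted results are textbook facts on reduced words, Quillen's Theorem A, Segal's edgewise subdivision, and the translation of the conjecture to the Salvetti complex, which does not involve the monoid.

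The map $\delta$ also yields the second theorem of \cite{Ozornova}, an analogue of a result of Charney, Meier and Whittlesey \cite{CMW}, in the following more general form.

\begin{MainTheorem}
Suppose that $\cE\subset M$ contains all fundamental elements and all left divisors of its own elements. Then the cells $[x_n|\ldots|x_1]$ with $x_k\cdots x_1\in\cE$ for all $k$ form a deformation retract of $BM$.
\end{MainTheorem}

Several of the ideas are borrowed. Discarding ``non-elementary'' intervals one by one is the method of Stein \cite{Stein} and Brown \cite{Brown}; Witzel \cite{Witzel} applied it to Garside families, contracting open intervals with a map like $\delta$. Closest to our contractibility argument is the one by which Tao and Travkin \cite{TT}, following Deligne \cite{Deligne97}, obtain a homotopical presentation of $M$. They use Theorem A, and the same distinction between the $\Delta_T$ and all other elements, for posets of factorizations into arbitrarily many factors. Our comma posets are finite pieces of the positive part of the universal cover of the Salvetti complex. That positive part is contractible by a theorem of Paris \cite[Theorem 4.3]{Paris}, see also \cite{Paolini26}, which we do not use. Salvetti cells are viewed as divisibility intervals in \cite{HO}, and quotients of Salvetti complexes as nerves of categories in \cite{dAD}. What we have not seen elsewhere is the inclusion $\cS\subset\cF$ as a way to compare the Salvetti complex with $BM$ in a single step.

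\subsection*{Overview}
Section \ref{sec:artin} fixes notation and introduces the map $\delta$. Section \ref{sec:cat} states the general facts on classifying spaces that we quote. Dobrinskaya's theorem is proved in Section \ref{sec:main}, and the second theorem in Section \ref{sec:cmw}. These last two sections are independent of each other.

\section{Coxeter Groups and Artin Monoids}\label{sec:artin}

Fix a Coxeter matrix $(m_{s,t})$ on a finite set $S$. The \textbf{Artin monoid} $M$ and the \textbf{Artin group} $G$ are the monoid and the group with generators $S$ and relations
\[
\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}\qquad(s\neq t,\ m_{s,t}<\infty).
\]
Imposing also $s^2=1$ gives the \textbf{Coxeter group} $W$ and a projection $\pi\colon M\to W$. We write $\ell$ for word length in $W$ and in $M$; on $M$ it is additive. For $T\subset S$, let $W(T)$ be the subgroup generated by $T$. Let $S^f$ be the set of all $T\subset S$, including $\varnothing$, for which $W(T)$ is finite.

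We use three standard facts about reduced words, see \cite[\S\S2.3, 2.4, 3.3]{BB}.
\begin{enumerate}
\item[(C1)] All reduced words for $w\in W$ represent the same element $\widehat{w}$ of $M$. In particular, $\widehat{uv}=\widehat{u}\,\widehat{v}$ whenever $\ell(uv)=\ell(u)+\ell(v)$.
\item[(C2)] Reduced words for elements of $W(T)$ contain only letters from $T$. Each coset $wW(T)$ has a unique shortest element $u$, called \textbf{$T$-minimal}, and $\ell(uv)=\ell(u)+\ell(v)$ for all $v\in W(T)$.
\item[(C3)] For $T\in S^f$, the longest element $w_T$ of $W(T)$ satisfies $\ell(v)+\ell(v^{-1}w_T)=\ell(w_T)$ for all $v\in W(T)$.
\end{enumerate}

\begin{Definition}
The \textbf{fundamental element} of $T\in S^f$ is $\Delta_T=\widehat{w_T}$. We put $\cD=\{\Delta_T\mid T\in S^f\}$. Note that $1=\Delta_\varnothing$ belongs to $\cD$.
\end{Definition}

If $x=ab$ in $M$, we call $a$ a \textbf{left divisor} and $b$ a \textbf{right divisor} of $x$. Every word for $\Delta_T$ is a reduced word for $w_T$, so its initial segments are reduced words in the letters $T$. Together with (C1) and (C3), this gives
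\begin{equation}\label{eq:div}
\{\text{left divisors of }\Delta_T\}=\{\widehat{v}\mid v\in W(T)\}.
\end{equation}
In particular, $\Delta_T$ determines $T$.

Throughout, $u\le v$ means that $u$ is a \emph{right} divisor of $v$. By additivity of $\ell$, this is a partial order on $M$ with least element $1$, and only finitely many elements lie below a given one.

\begin{Theorem}[{\cite[\S\S2, 4, 5]{BS}}]\label{thm:BS}
The monoid $M$ is left and right cancellative. A subset $T\subset S$ has an upper bound in $(M,\le)$ if and only if $T\in S^f$, and then $\Delta_T$ is its least upper bound.
\end{Theorem}

For $u\le v$ we may thus write $vu^{-1}$ for the unique $y\in M$ with $v=yu$.

\begin{Definition}
For $x\in M$, let $I(x)=\{s\in S\mid s\le x\}$. This set is bounded above by $x$, so it lies in $S^f$. We put $\delta(x)=\Delta_{I(x)}\in\cD$.
\end{Definition}

\begin{Lemma}\label{lem:delta}
The map $\delta$ is order-preserving and satisfies $\delta(x)\le x$. Moreover, $\delta(x)\neq1$ if $x\neq 1$, and $\delta(x)\neq x$ if $x\notin\cD$.
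\end{Lemma}

\begin{proof}
The element $\delta(x)$ is the least upper bound of $I(x)$. This set grows with $x$, is bounded by $x$, and is non-empty for $x\neq1$. The last claim holds since $\delta(x)\in\cD$.
\end{proof}

\section{Classifying Spaces and Factorizations}\label{sec:cat}

We write $B\cC$ for the realization of the nerve of a small category $\cC$, and call $\cC$ contractible if $B\cC$ is. A monoid is a category with one object; the cells of $BM$ are the tuples $[x_n|\ldots|x_1]$ with all $x_i\neq1$. For a poset $P$, the space $BP$ is the order complex $\abs{P}$. Order-preserving maps $f,g$ with $f(p)\le g(p)$ for all $p$ induce homotopic maps of order complexes \cite[\S1]{Quillen}. In particular, a poset with a greatest element is contractible.

Given a full subcategory $\cA\subset\cC$ and an object $x$ of $\cC$, the \textbf{comma category} $\cA/x$ has as objects the morphisms $y\to x$ with $y$ in $\cA$, and as morphisms the commutative triangles over $x$. We need Theorem A in the following case.

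\begin{Theorem}[{\cite[\S1, Theorem A]{Quillen}}]\label{thm:A}
If $\cA/x$ is contractible for every object $x$ of $\cC$, then the inclusion $B\cA\to B\cC$ is a homotopy equivalence.
\end{Theorem}

The next statement is a well-known special case.

\begin{Cor}\label{cor:remove}
Let $p$ be an element of a poset $P$ such that $P_{<p}=\{q\in P\mid q<p\}$ is contractible. Then $\abs{P\setminus\{p\}}\simeq\abs{P}$.
\end{Cor}

\begin{proof}
The comma category over $p$ is $P_{<p}$. The one over any $q\neq p$ has the greatest element $q$.
\end{proof}

\begin{Definition}
The \textbf{factorization category} (or twisted arrow category) $\cF$ of $M$ has the elements of $M$ as objects. A morphism $y\to x$ is a pair $(a,b)\in M\times M$ with $x=ayb$. Composition is given by $(a,b)\circ(c,d)=(ac,db)$.
\end{Definition}

A chain $y_0\to\dots\to y_n$ of morphisms $(a_i,b_i)\colon y_{i-1}\to y_i$ amounts to a $(2n+1)$-simplex $[a_n|\ldots|a_1|y_0|b_1|\ldots|b_n]$ in the nerve of $M$. This identifies the nerve of $\cF$ with the \textbf{edgewise subdivision} of the nerve of $M$. For a simplicial set $Z$, the latter is the simplicial set $[n]\mapsto Z([n]^{\mathrm{op}}*[n])=Z_{2n+1}$, where $*$ is concatenation of ordered sets.

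\begin{Theorem}[{\cite[Appendix 1]{Segal}}]\label{thm:Segal}
A simplicial set and its edgewise subdivision have homeomorphic realizations. In particular, $B\cF\cong BM$.
\end{Theorem}

\section{The Artin Monoid and the \texorpdfstring{$K(\pi,1)$}{K(pi,1)}-conjecture}\label{sec:main}

We begin with the precise form of the conjecture. Let $U$ be the interior of the Tits cone of $W$, and put
\[
Y=\Bigl((U\times U)\setminus\bigcup_H\,(H\times H)\Bigr)\Big/W,
\]
where $H$ runs through the reflecting hyperplanes. The \textbf{$K(\pi,1)$-conjecture} for $G$ says that $Y$ is a $K(G,1)$.

\begin{Definition}
The \textbf{Salvetti poset} $\Sal$ is the set $W\times S^f$ with the partial order
\[
(w',R)\sqsubseteq(w,T)\iff R\subset T,\ \ w^{-1}w'\in W(T)\ \text{ and }\ w^{-1}w'\text{ is $R$-minimal}.
\]
The group $W$ acts on it by left multiplication in the first coordinate. We call $\abs{\Sal}/W$ the \textbf{Salvetti complex}.
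\end{Definition}

\begin{Theorem}[{\cite{Salvetti}, \cite{CDfinite}; see \cite[\S\S3.1, 3.2]{Paris}}]\label{thm:Sal}
The space $Y$ is homotopy equivalent to $\abs{\Sal}/W$.
\end{Theorem}

Our task is to prove the following.

\begin{Prop}\label{prop:main}
The Salvetti complex $\abs{\Sal}/W$ is homeomorphic to a deformation retract of $BM$.
\end{Prop}

Dobrinskaya's theorem follows from it at once.

\begin{Theorem}[\cite{Dobrinskaya}]\label{thm:main}
The canonical map $BM\to BG$ is a homotopy equivalence if and only if $Y$ is a $K(G,1)$.
\end{Theorem}

\begin{proof}
The $2$-skeleton of $BM$ presents $\pi_1(BM)$ as the universal group of the monoid $M$, which is $G$. So $BM\to BG$ is an isomorphism on fundamental groups. By Whitehead's theorem, it is a homotopy equivalence if and only if $BM$ is a $K(G,1)$. Finally, $BM\simeq Y$ by Proposition \ref{prop:main} and Theorem \ref{thm:Sal}.
\end{proof}

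Let $\cS\subset\cF$ be the full subcategory with set of objects $\cD$. The first step towards Proposition \ref{prop:main} is a translation between two definitions.

\begin{Lemma}\label{lem:sal}
The space $B\cS$ is homeomorphic to $\abs{\Sal}/W$.
\end{Lemma}

\begin{proof}
We claim that for $R,T\in S^f$, the rule $(a,b)\mapsto\pi(a)$ is a bijection
\[
\{(a,b)\mid a\Delta_Rb=\Delta_T\}\longrightarrow\{u\in W\mid (u,R)\sqsubseteq(1,T)\}.
\]
Let $a\Delta_Rb=\Delta_T$ and $u=\pi(a)$. For each $v\in W(R)$, the element $a\widehat{v}$ is a left divisor of $a\Delta_R$ and hence of $\Delta_T$. So $uv\in W(T)$ and $a\widehat{v}=\widehat{uv}$, by \eqref{eq:div}. Taking $v=1$ gives $u\in W(T)$ and $a=\widehat{u}$. Letting $v$ vary then gives $R\subset T$ and $\ell(uv)=\ell(u)+\ell(v)$, so that $u$ is $R$-minimal. Thus the map is well defined. It is injective because $u$ determines $a$, and $a$ determines $b$ by cancellation. It is surjective because $(u,R)\sqsubseteq(1,T)$ implies $\widehat{u}\Delta_R=\widehat{uw_R}$, which is a left divisor of $\Delta_T$ by \eqref{eq:div}.

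Now send $(w,T)$ to $\Delta_T$, and send a relation $(w',R)\sqsubseteq(w,T)$ to the unique morphism $(a,b)\colon\Delta_R\to\Delta_T$ with $w'=w\pi(a)$. Since $\pi$ is multiplicative, this is a functor $\Sal\to\cS$, and it is $W$-invariant. The lifts of a chain of morphisms $(a_i,b_i)\colon\Delta_{T_{i-1}}\to\Delta_{T_i}$, $1\le i\le n$, are the chains $(w_0,T_0)\sqsubseteq\dots\sqsubseteq(w_n,T_n)$ with $w_n$ arbitrary and $w_{i-1}=w_i\pi(a_i)$. They form exactly one $W$-orbit. So the nerve of $\cS$ is the quotient of the nerve of $\Sal$ by $W$, and realization commutes with this quotient.
\end{proof}

It remains to compare $\cS$ with $\cF$. For $u\le v$ in $M$, consider the interval $[u,v]=\{z\in M\mid u\le z\le v\}$. We call it \textbf{elementary} if $vu^{-1}\in\cD$. For $x\in M$, let $P(x)$ be the finite poset of all intervals $[u,v]$ with $u\le v\le x$, ordered by inclusion. By cancellation, right multiplication by $u$ identifies $P(y)$ with the poset of subintervals of $[u,yu]$.

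\begin{Lemma}\label{lem:key}
The proper subintervals of a non-elementary interval form a contractible poset.
\end{Lemma}

\begin{proof}
We may assume that the interval is $[1,y]$ with $y\notin\cD$. For a proper subinterval $[u,v]$, Lemma \ref{lem:delta} gives
\[
[u,v]\ \subset\ [\delta(u),v]\ \supset\ [\delta(u),\delta(v)]\ \subset\ [1,\delta(y)].
\]
All four terms are proper subintervals of $[1,y]$: the second because $\delta(u)=1$ forces $u=1$, and the last two because $\delta(y)<y$. Each term is an order-preserving function of $[u,v]$. Hence the identity is homotopic to a constant map.
\end{proof}

\begin{Lemma}\label{lem:comma}
For every $x\in M$, the comma category $\cS/x$ is contractible.
\end{Lemma}

\begin{proof}
An object of $\cS/x$ is a factorization $x=ayb$ with $y\in\cD$. By cancellation, the rule $(a,y,b)\mapsto[b,yb]$ is a bijection from these objects to the elementary intervals in $P(x)$. A morphism $(a',y',b')\to(a,y,b)$ is a pair $(c,d)$ with $y=cy'd$, $a'=ac$ and $b'=db$. Again by cancellation, these equations are equivalent to
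\[
b'=db\qquad\text{and}\qquad yb=c\,y'b'.
\]
There is at most one solution $(c,d)$, and there is one precisely when $[b',y'b']\subset[b,yb]$. So $\cS/x$ is the subposet of elementary intervals in $P(x)$.

The poset $P(x)$ is contractible, as it has the greatest element $[1,x]$. Remove its non-elementary intervals one at a time, in order of decreasing cardinality. When an interval is removed, all of its proper subintervals are still present. By Lemma \ref{lem:key} and Corollary \ref{cor:remove}, the homotopy type does not change. After finitely many steps we are left with $\cS/x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:comma} and Theorem \ref{thm:A}, the inclusion of the subcomplex $B\cS$ into $B\cF$ is a homotopy equivalence. Hence $B\cS$ is a deformation retract of $B\cF$. We have $B\cS\cong\abs{\Sal}/W$ by Lemma \ref{lem:sal}, and $B\cF\cong BM$ by Theorem \ref{thm:Segal}.
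\end{proof}

\begin{remark}
The finiteness of $S$ matters only for the definition of $Y$. All words for an element of $M$ have the same length and the same set of letters. So for infinite $S$, each element still has finitely many divisors, Theorem \ref{thm:BS} follows from its finite case, and the proof of Proposition \ref{prop:main} is unchanged.
\end{remark}

\section{Charney--Meier--Whittlesey Models}\label{sec:cmw}

In this section we use $\delta$ to shrink the bar complex itself, attaching intervals as in \cite{Stein}, \cite{Brown} and \cite{Witzel}. For $\cE\subset M$, let $X(\cE)\subset BM$ be the union of the cells $[x_n|\ldots|x_1]$, $n\ge0$, such that $x_k\cdots x_1\in\cE$ for $1\le k\le n$.

\begin{Theorem}\label{thm:cmw}
Suppose that $\cE$ contains $\cD$ and all left divisors of its own elements. Then $X(\cE)$ is a subcomplex and a deformation retract of $BM$.
\end{Theorem}

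\begin{proof}
As $\cE$ is closed under left divisors, a cell lies in $X(\cE)$ if and only if all products $x_k\cdots x_j$ of consecutive entries lie in $\cE$. This condition passes to faces, so $X(\cE)$ is a subcomplex. Let $X_m$ be the union of $X(\cE)$ and all cells whose product $x_n\cdots x_1$ has length at most $m$. These subcomplexes exhaust $BM$, and $X_0=X(\cE)$. It suffices to show that $X_{m-1}\subset X_m$ is a homotopy equivalence for every $m\ge1$.

For $x$ of length $m$, let $K_x$ be the order complex of $[1,x]$. The rule
\[
(u_0<\dots<u_n)\longmapsto[u_nu_{n-1}^{-1}|\ldots|u_1u_0^{-1}]
\]
is compatible with faces and defines a map $K_x\to X_m$. The chains containing both $1$ and $x$ correspond bijectively to the cells with product $x$. All other chains go to cells with a shorter product. Therefore $X_m$ is obtained from $X_{m-1}$ by attaching each $K_x$ along the preimage $L_x\subset K_x$ of $X_{m-1}$. Since $K_x$ is contractible, it is enough to prove that $L_x$ is contractible, for then $K_x$ deformation retracts onto $L_x$.

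Write $K_x$ as the join $e*J$ of the edge $e=\{1,x\}$ and the order complex $J$ of $\{u\mid 1<u<x\}$. Suppose first that $x\notin\cE$. Then $L_x=\partial e*J$ is the suspension of $J$. As $x\notin\cD$, Lemma \ref{lem:delta} shows that $u\ge\delta(u)\le\delta(x)$ is a contraction of $J$. So $L_x$ is contractible.

Now suppose that $x\in\cE$. Then $L_x=(\partial e*J)\cup(e*J')$, where $J'\subset J$ is spanned by the vertices lying in $\cE$. By Lemma \ref{lem:delta}, the map $\delta$ sends $J$ to $J'$ and is homotopy inverse to the inclusion. (For $x\in S$, both complexes are empty.) Hence $\partial e*J$ deformation retracts onto $\partial e*J'$, and $L_x$ deformation retracts onto the cone $e*J'$.
\end{proof}

If $p,q\in M$ have a least upper bound $r$ for $\le$, then $r$ is called their \textbf{left least common multiple}, and $rp^{-1}$ and $rq^{-1}$ are their \textbf{left complements}. As in \cite{Ozornova}, we call $\cE$ closed under these operations if the three elements lie in $\cE\cup\{1\}$ whenever $p,q\in\cE$ and $r$ exists.

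\begin{Cor}[{\cite[Section 8]{Ozornova}}]
Let $\cE$ be a generating set of $M$ that is closed under left least common multiples and left complements. Then $X(\cE)$ is a subcomplex of $BM$, and the inclusion is a homotopy equivalence. Consequently, the cells of $X(\cE)$ span a subcomplex of the normalized bar complex that computes $H_*(M;\mathbb{Z})$.
\end{Cor}

\begin{proof}
Adding $1$ to $\cE$ does not change $X(\cE)$, so assume $1\in\cE$. Any generating set contains $S$, the set of elements of length one. Taking iterated least common multiples gives $\cD\subset\cE$. If $ys\in\cE$ with $s\in S$, then $ys$ is the left least common multiple of $ys$ and $s$, so the left complement $y$ lies in $\cE$. By induction, $\cE$ is closed under left divisors, and Theorem \ref{thm:cmw} applies. The last assertion follows by passing to cellular chains.
\end{proof}

\begin{example}
Let $M(T)\subset M$ be the submonoid generated by $T$. It contains all left and right divisors of its elements. Hence Theorem \ref{thm:cmw} applies to $\cE=\bigcup_{T\in S^f}M(T)$, and shows that $\bigcup_{T\in S^f}BM(T)$ is a deformation retract of $BM$. This is the statement obtained by discrete Morse theory in \cite[Section 5]{Ozornova}.
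\end{example}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{Brown} K.~S.~Brown, \emph{The geometry of finitely presented infinite simple groups}, in: Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 121--136.

\bibitem{CD95} R.~Charney and M.~W.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995), 597--627.

\bibitem{CDfinite} R.~Charney and M.~W.~Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, in: Prospects in topology, Ann. of Math. Stud. 138, Princeton Univ. Press, 1995, 110--124.

\bibitem{CMW} R.~Charney, J.~Meier and K.~Whittlesey, \emph{Bestvina's normal form complex and the homology of Garside groups}, Geom. Dedicata 105 (2004), 171--188.

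\bibitem{dAD} G.~d'Antonio and E.~Delucchi, \emph{A Salvetti complex for toric arrangements and its fundamental group}, arXiv:1101.4111.

\bibitem{Deligne72} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem{Deligne97} P.~Deligne, \emph{Action du groupe des tresses sur une cat\'egorie}, Invent. Math. 128 (1997), 159--175.

\bibitem{Dobrinskaya} N.~\`E.~Dobrinskaya, \emph{Configuration spaces of labeled particles and finite Eilenberg--MacLane complexes}, Proc. Steklov Inst. Math. 252 (2006), 30--46.

\bibitem{HO} J.~Huang and D.~Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021), 395--426.

\bibitem{OpenAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Ozornova} V.~Ozornova, \emph{Discrete Morse theory and a reformulation of the $K(\pi,1)$-conjecture}, Comm. Algebra 45 (2017); arXiv:1309.1337.

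\bibitem{Paolini17} G.~Paolini, \emph{On the classifying space of Artin monoids}, Comm. Algebra 45 (2017); arXiv:1511.02062.

\bibitem{Paolini26} G.~Paolini, \emph{The $K(\pi,1)$ conjecture for Artin groups of spherical type}, arXiv:2607.24659.

\bibitem{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. 224 (2021), 487--572.

\bibitem{Paris} L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. (6) 23 (2014), 361--415; arXiv:1211.7339.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Salvetti} M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1 (1994), 565--577.

\bibitem{Segal} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973), 213--221.

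\bibitem{Stein} M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. 332 (1992), 477--514.

\bibitem{TT} J.~Tao and R.~Travkin, \emph{Homotopical presentations of braid groups via reduced lifts}, arXiv:2103.13543.

\bibitem{Witzel} S.~Witzel, \emph{Classifying spaces from Ore categories with Garside families}, Algebr. Geom. Topol. 19 (2019); arXiv:1710.02992.

\end{thebibliography}

\end{document}
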